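# On the $\ell_q$ risk of least squares in multivariate isotonic regression

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the isotonic least squares estimator $\widehat\theta$ on the lattice $\{1,\dots,m\}^d$, with $n=m^d$ observations and Gaussian noise. We determine the order of its worst-case $\ell_q$ risk for every $q\ge1$ and $d\ge2$. For $d\ge3$, unit noise variance and monotone signals of range at most one,
$$
\sup_\theta\frac1n\,\mathbb E\|\widehat\theta-\theta\|_q^q\asymp_{d,q}\begin{cases}n^{-q/(2d)},&1\le q\le2,\\ n^{-1/d},&q>2.\end{cases}
$$
The minimax rate has its transition at $q=1+2/d$ instead. Least squares is therefore rate optimal for $q\ge2$ and polynomially suboptimal for every $q<2$. The same rates hold under a uniform random design. We also prove an $\ell_q$ oracle inequality and find the exact adaptation rate for piecewise constant signals, which has a second transition at $q=d$. These results settle, for multivariate isotonic regression, a problem of Guntuboyina and Sen on losses other than squared error.

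## 1 Introduction

### 1.1 Overview

Let $d\ge2$, $\mathbb L=\{1,\dots,m\}^d$ and $n=m^d$. We observe
$$
Y_x=\theta_x+\sigma\varepsilon_x,\qquad x\in\mathbb L, \tag{1.1}
$$
where the $\varepsilon_x$ are independent standard normal variables and $\theta$ is non-decreasing in each coordinate. The least squares estimator (LSE) $\widehat\theta$ is the Euclidean projection of $Y$ onto the cone of such arrays. For $q\ge1$, the $\ell_q$ risk of an estimator $\widetilde\theta$ is
$$
R_q(\widetilde\theta,\theta)=n^{-1}\,\mathbb E\|\widetilde\theta-\theta\|_q^q .
$$
In this overview $\sigma=1$, and worst-case statements refer to signals of range at most one.

In one dimension the LSE attains the minimax rate $n^{-q/3}$ for all $1\le q<3$ [Zha02]; see [Bar26] for recent $\ell_1$ bounds. In higher dimensions its risk theory has concentrated on squared error. The bound $R_2\lesssim n^{-1/d}\log^4n$ was proved in [CGS18] for $d=2$ and in [HWCS19] for general $d$, together with minimax lower bounds of order $n^{-1/d}$. Since then the isotonic LSE has been a standard example of an empirical risk minimizer that is nearly optimal although its entropy integral diverges [Han21].

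Among the open problems in their survey, Guntuboyina and Sen [GS18] ask for a risk theory under $\ell_q$ losses in multivariate shape-restricted regression. Deng and Zhang [DZ20] developed one for a different estimator, which is built from averages over rectangles; see also [FLN20]. Their results give the minimax rate
$$
n^{-\min\{q/(d+2),\,1/d\}}, \tag{1.2}
$$
up to a logarithm at $q=1+2/d$. As they point out, their lattice bounds do not apply to the LSE. For $q<2$, Jensen's inequality bounds the risk of the LSE by $n^{-q/(2d)}$ times logarithms. When $d\ge3$, this exceeds (1.2) by a power of $n$.

Our first main result shows that this gap is real. For $d\ge3$,
$$
\sup_\theta R_q(\widehat\theta,\theta)\asymp n^{-\min\{q,2\}/(2d)}. \tag{1.3}
$$
Thus *the LSE is minimax rate optimal exactly when $q\ge2$*. Its worst-case mean absolute error is of order $n^{-1/(2d)}$, while plain local averaging achieves $n^{-1/(d+2)}$. The slow rate already occurs among Lipschitz signals, and it persists under random design. For $d=2$, the right side of (1.3) gains a factor $(\log n)^{3q/8}$ when $q\le2$.

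Our second main result concerns adaptation. For $d\ge3$, the worst-case risk over monotone signals that are constant on $k$ boxes is of order $\phi_q(k/n)$, where
$$
\phi_q(u)=\begin{cases}u^{q/d},&1\le q<d,\\ u\log(e/u),&q=d,\\ u,&q>d.\end{cases} \tag{1.4}
$$
The upper bound comes from an oracle inequality that allows misspecification.

The usual localized Gaussian width characterizes the Euclidean error of the LSE, and does not identify its error in other norms. We use two other tools. The first is a pathwise comparison, in every $\ell_q$ norm, between the LSE and separate fits to pure noise on the blocks of a partition. The second is a maximal inequality for normalized sums over lower sets, proved by a dyadic decomposition anchored at a corner.

Sections 2 and 3 state the results, and Section 4 presents the maximal inequality. Sections 5 and 6 contain the main proofs. The Gaussian estimates are proved in the Appendix.

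### 1.2 Notation

Write $\mathbb N=\{1,2,\dots\}$, $[a]=\{1,\dots,a\}$, $\mathbf 1=(1,\dots,1)$ and $u_+=\max\{u,0\}$. Vectors are ordered coordinatewise. A *box* is a set $[x,y]=\{z\in\mathbb N^d:x\le z\le y\}$. A *diagonal* of a grid is a maximal chain $x,x+\mathbf 1,x+2\cdot\mathbf 1,\dots$. The grid $[a]^d$ has at most $da^{d-1}$ diagonals.

For a finite partially ordered set $P$, let $\mathcal M(P)$ be the cone of non-decreasing vectors and $\Pi_P$ the projection onto it. A set is *upper* if its indicator is non-decreasing, and *lower* if its complement is upper. We put $y(A)=\sum_{x\in A}y_x$ and $\bar y_A=y(A)/|A|$.

Constants in $\lesssim$, $\gtrsim$ and $\asymp$ depend only on $d$, $q$ and the auxiliary exponents $\alpha,\beta$.

## 2 Worst-case risk on the lattice

Let $\Theta(V)=\{\theta\in\mathcal M(\mathbb L):\max\theta-\min\theta\le V\}$, and define
$$
\rho=\min\Big\{\frac{V}{\sigma m},1\Big\},\qquad L=\begin{cases}\log^{3/4}(e/\rho),&d=2,\\1,&d\ge3.\end{cases}
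$$

**Theorem 2.1.** *For all $d\ge2$, $q\ge1$, $m\ge1$ and $V\ge\sigma>0$,*
$$
\sup_{\theta\in\Theta(V)}R_q(\widehat\theta,\theta)\asymp\begin{cases}\sigma^q(\rho L)^{q/2},&1\le q\le2,\\ \sigma^q\rho,&q>2.\end{cases}
$$

The benchmark for this result is the following.

**Proposition 2.2** (Deng and Zhang [DZ20]). *Under the same conditions,*
$$
\inf_{\widetilde\theta}\sup_{\theta\in\Theta(V)}R_q(\widetilde\theta,\theta)\gtrsim\sigma^q\rho^{\min\{1,\,qd/(d+2)\}}.
$$
*The block estimator $\widetilde\theta_x=\min_{y\ge x}\max_{u\le x}\bar Y_{[u,y]}$ attains this order, up to a factor $\log(e/\rho)$ when $q=1+2/d$.*

The lower bound is Proposition 1 of [DZ20]. We recall in Section 5.3 how the upper bound follows from their maximal inequality.

As $\rho\to0$, the LSE is therefore optimal for $q>2$ in every dimension, and for $q=2$ when $d\ge3$. For $q<2$ it loses a power of $\rho$ when $d\ge3$, and a power of $\log(1/\rho)$ when $d=2$. Proposition 2.2 does not decide optimality when $d=q=2$.

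The lower bound does not depend on discontinuities. Let $\Theta_{\rm Lip}\subset\Theta(1)$ consist of the arrays $(f(x/m))_{x\in\mathbb L}$, where $f$ is non-decreasing on $[0,1]^d$ and $|f(z)-f(z')|\le\|z-z'\|_\infty$.

**Proposition 2.3.** *Let $\sigma=1$, $\rho=1/m$ and $1\le q\le2$. Then*
$$
\sup_{\theta\in\Theta_{\rm Lip}}R_q(\widehat\theta,\theta)\asymp(L/m)^{q/2}.
$$

Averaging over cubes of side about $m^{2/(d+2)}$ has risk $O(n^{-q/(d+2)})$ on $\Theta_{\rm Lip}$. So for $d\ge3$, the LSE is polynomially suboptimal on this class even in squared error.

**Remark 2.4.** It was shown in [HWCS19] that the LSE has squared-error risk at least of order $n^{-2/d}$ at constant signals. Our lower bound reproduces this slow adaptation on many blocks at once. Kur, Gao, Guntuboyina and Sen [KGGS24] used a related idea, with piecewise affine signals, to prove that the convex LSE is suboptimal in squared error for $d\ge5$. In isotonic regression such a construction only matches the squared-error minimax rate. The suboptimality appears for $q<2$ because the resulting error is spread over a fixed fraction of the lattice.

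The exponent can be read off heuristically for $d\ge3$ and $V=\sigma=1$. On a cube of side $\ell$, the fit to pure noise has typical size $1/\ell$. Tile $\mathbb L$ with such cubes, and let the signal rise by a large multiple of $1/\ell$ from each cube to the next. The cubes then barely interact. The range of this signal is of order $m/\ell^2$, which permits $\ell\asymp\sqrt m$. The typical error is then $m^{-1/2}=n^{-1/(2d)}$.

## 3 Piecewise constant signals and random designs

### 3.1 An oracle inequality

Let $\Theta_k$ be the set of $\theta\in\mathcal M(\mathbb L)$ that are constant on each member of some partition of $\mathbb L$ into at most $k$ boxes. Recall $\phi_q$ from (1.4).

**Theorem 3.1.** *Let $d\ge3$, $q\ge1$ and $1\le k\le n$. There is $C=C(d,q)$ such that, for every $\theta\in\mathbb R^{\mathbb L}$ in (1.1),*
$$
R_q(\widehat\theta,\theta)^{1/q}\le2\inf_{\theta'\in\Theta_k}n^{-1/q}\|\theta-\theta'\|_q+C\sigma\,\phi_q(k/n)^{1/q}.
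$$
*Moreover, $\sup_{\theta\in\Theta_k}R_q(\widehat\theta,\theta)\asymp\sigma^q\phi_q(k/n)$.*

For $q=2$, [HWCS19] proved an oracle inequality with leading constant one and remainder $(k/n)^{2/d}\log^8(en/k)$. Theorem 3.1 has a larger leading constant, but its remainder has the exact order for every $q$.

### 3.2 Random design

Let $X_1,\dots,X_n$ be independent and uniform on $[0,1]^d$. Let $Y_i=f(X_i)+\varepsilon_i$, with standard normal errors independent of each other and of the design. Let $\mathcal F$ be the class of measurable non-decreasing functions $[0,1]^d\to[0,1]$. The LSE $\widehat f$ is taken over all non-decreasing functions, without a bound on the range.

**Theorem 3.2.** *For $d\ge3$ and $q\ge1$,*
$$
\sup_{f\in\mathcal F}\ \mathbb E\,\frac1n\sum_{i=1}^n|\widehat f(X_i)-f(X_i)|^q\asymp n^{-\min\{q,2\}/(2d)}.
$$

Here too, local averaging has mean absolute error $O(n^{-1/(d+2)})$ over $\mathcal F$; compare [FLN20].

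**Remark 3.3.** All losses in this paper are measured at the design points. The problem in [GS18] also mentions convex regression, which we do not treat.

## 4 A maximal inequality for lower sets

The following bound holds simultaneously over all shapes and sizes of lower sets.

**Theorem 4.1.** *Let $(\varepsilon_x)_{x\in\mathbb N^d}$ be independent standard normal variables. Suppose $0<\alpha\le1/d$ and $\alpha<1/2$. Then*
$$
Z_\alpha=\sup_D\frac{\varepsilon(D)_+}{|D|^{1-\alpha}}
$$
*has finite moments of all orders, where $D$ ranges over the nonempty finite lower sets of $\mathbb N^d$.*

For a finite partially ordered set $P$ and $t\ge0$, define
$$
M(P,t)=\max_{U\text{ upper in }P}\{\varepsilon(U)-t|U|\},\qquad H(P,t)=\mathbb EM(P,t),\qquad G(P)=H(P,0).
$$
The empty set is allowed, so $M\ge0$. For $P=[\ell]^d$ we write $H(\ell,t)$ and $G(\ell)$, and we set $g(\ell)=G(\ell)/\ell^d$. For boxes, $H$ is non-decreasing in the side lengths, because a smaller box can be placed in the top corner of a larger one.

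**Proposition 4.2.** *We have $g(\ell)\asymp\ell^{-1}$ for $d\ge3$, and $g(\ell)\asymp\ell^{-1}\log^{3/4}(e\ell)$ for $d=2$.*

The planar case and Theorem 3.2 use two published estimates. For independent uniform points $X_i\in[0,1]^d$ and independent random signs $\xi_i$, let
$$
\Xi(N)=\mathbb E\max_{U\text{ upper}}\sum_{i=1}^N\xi_i\mathbf 1_{\{X_i\in U\}}.
$$
Then
$$
\Xi(N)\asymp N^{1/2}\log^{3/4}(eN)\quad(d=2),\qquad\qquad\Xi(N)\lesssim N^{1-1/d}\quad(d\ge3). \tag{4.1}
$$
The first estimate is the up-right matching theorem [Sho86, LS89, RT88]. Indeed, by Hall's theorem the maximum is the number of unmatched points of one sign. The second follows by symmetrization from the bound in [Han21, Section 2] for classes of sets with bracketing entropy $O(\epsilon^{-(d-1)})$. Upper sets have this entropy by [Dud99, Theorem 8.3.2].

A standard multiplier argument transfers these bounds to Gaussian weights.

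**Lemma 4.3.** *Let $P_S$ be the set of points among $X_1,\dots,X_n$ that fall in a rectangle $S$ of volume $p$. Let $N_u\sim{\rm Bin}(n,\,p\,\mathbb P(|\varepsilon_1|>u))$. Then, for $t\ge0$,*
$$
\mathbb EM(P_S,t)\le\int_0^\infty\mathbb E\,\Xi(N_{u\vee t})\,du.
$$

*Proof.* We have
$$
\varepsilon_i-t\le\varepsilon_i\mathbf 1_{\{|\varepsilon_i|>t\}}=\int_0^\infty{\rm sgn}(\varepsilon_i)\mathbf 1_{\{|\varepsilon_i|>u\vee t\}}\,du.
$$
Sum over $U$ and move the maximum inside the integral. Given their number, the points retained at level $u$ are independent and uniform on $S$, with independent signs. Rescaling $S$ to the unit cube preserves the order. ∎

## 5 Proof of Theorem 2.1

By scaling, we take $\sigma=1$ from now on.

### 5.1 Proof outline

Section 5.2 compares the LSE with blockwise fits to pure noise. This comparison gives the upper bound for $q\le2$. Applied to a staircase signal, it also gives the matching lower bound, once Lemma 5.5 shows that large values carry little of the $\ell_1$ norm of the noise fit. For $q>2$ we combine a pointwise bound with a count along diagonals.

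### 5.2 Reduction to pure noise

We use three classical facts about $w=\Pi_Py$ [RWD88, Chapter 1].

- **(P1)** $w$ is characterized by $w\in\mathcal M(P)$, $\langle y-w,w\rangle=0$, and $\langle y-w,\eta\rangle\le0$ for all $\eta\in\mathcal M(P)$.
- **(P2)** $y-w$ sums to zero on each level set of $w$.
- **(P3)** $w_x=\max_{U\ni x}\min_{D\ni x}\bar y_{U\cap D}$, over upper sets $U$ and lower sets $D$.

In particular, $\Pi_P$ preserves order and sums, and commutes with adding constants. The next lemma is also known; see [RWD88], and [YB19] for a study of contraction in one dimension. We include a proof, using the argument of [CT80] for part (b).

**Lemma 5.1.**

*(a) For all $t\in\mathbb R$, $\ \sum_x((\Pi_Py)_x-t)_+=\max_U\{y(U)-t|U|\}$.*

*(b) For all $q\ge1$, $\ \|\Pi_Py-\Pi_Py'\|_q\le\|y-y'\|_q$.*

*Proof.* (a) By (P1), $y(U)\le w(U)$ for every upper set $U$. By (P2), equality holds for $U=\{w>t\}$.

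(b) Preservation of order and sums gives
$$
\sum_x(\Pi_Py-\Pi_Py'-t)_+\le\sum_x\big\{\Pi_P(y\vee(y'+t))-\Pi_P(y'+t)\big\}=\sum_x(y-y'-t)_+.
$$
The same holds with $y$ and $y'$ exchanged. Take $t=0$ if $q=1$. If $q>1$, integrate using
$$
u_+^q=q(q-1)\int_0^\infty t^{q-2}(u-t)_+\,dt.\qquad∎ \tag{5.1}
$$

For a box $Q$, part (a) and reflection yield
$$
\mathbb E\sum_{x\in Q}\big(|(\Pi_Q\varepsilon)_x|-t\big)_+=2H(Q,t),\qquad t\ge0. \tag{5.2}
$$

Now fix a partition of $P$ into blocks $Q$. Let $w$ be the vector that equals $w_Q=\Pi_Q\varepsilon$ on each block, and let $\widehat\theta=\Pi_P(\theta+\varepsilon)$. Relaxing monotonicity to blocks is familiar from squared-error oracle inequalities [Bel18]. Part (a) below is a pathwise version that holds in every $\ell_q$ norm.

**Lemma 5.2.**

*(a) Suppose that $\eta\in\mathcal M(P)$, possibly random, is constant on each level set of each $w_Q$. Then, for all $\theta\in\mathbb R^P$ and $q\ge1$,*
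$$
\|\widehat\theta-\eta\|_q\le\|\theta+w-\eta\|_q.
$$

*(b) If $\theta\in\mathcal M(P)$ has range $V_Q$ on the block $Q$, then*
$$
\mathbb E\|\widehat\theta-\theta\|_2^2\le\mathbb E\|w\|_2^2+\sum_QV_Q\,\mathbb E\|w_Q\|_1.
$$

*Proof.* Put $r=\varepsilon-w$. Applying (P1) on each block gives $\langle r,\eta'\rangle\le0$ for all $\eta'\in\mathcal M(P)$.

(a) By (P2), $\langle r,\eta\rangle=0$. Hence $\Pi_P(\eta+r)=\eta$ by (P1). Apply Lemma 5.1(b) to $\theta+\varepsilon$ and $\eta+r$.

(b) Let $\Delta=\widehat\theta-\theta$. By (P1) and $\langle r,\widehat\theta\rangle\le0$,
$$
\|\Delta\|_2^2\le\langle\varepsilon,\Delta\rangle\le\langle w,\Delta\rangle-\langle r,\theta\rangle.
$$
Therefore $\|\Delta\|_2^2\le\|w\|_2^2-2\langle r,\theta\rangle$. Also $-\mathbb E\langle r,\theta\rangle=\mathbb E\langle w,\theta\rangle$. If $c_Q$ is the midrange of $\theta$ on $Q$, then
$$
\sum_{x\in Q}w_x\theta_x\le\tfrac12V_Q\|w_Q\|_1+c_Q\,\varepsilon(Q).
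$$
The last term has mean zero. ∎

Suppose next that $\theta$ is constant on blocks, and that $\theta_y-\theta_x\ge2\mu>0$ whenever $x\le y$ lie in different blocks. Let $w^\mu$ be $w$ clipped to $[-\mu,\mu]$. Then $\eta=\theta+w^\mu$ is admissible in Lemma 5.2(a), so
$$
\|\widehat\theta-\theta-w^\mu\|_q\le\|w-w^\mu\|_q. \tag{5.3}
$$
Since $\|w^\mu\|_1=\|w\|_1-\|w-w^\mu\|_1$, it follows that
$$
\|\widehat\theta-\theta\|_1\ge\|w\|_1-2\sum_x(|w_x|-\mu)_+. \tag{5.4}
$$
On the lattice we apply this to the staircase
$$
\theta^{\ell,\mu}_x=2\mu\sum_{i=1}^d\Big\lfloor\frac{x_i-1}{\ell}\Big\rfloor. \tag{5.5}
$$
Its blocks are the $\lceil m/\ell\rceil^d$ boxes on which all the floors are constant. Its range is at most $2d\mu m/\ell$.

### 5.3 Key estimates

**Lemma 5.3.** *Let $\alpha$ be as in Theorem 4.1.*

*(a) For every box $Q$, $\ \mathbb E\|\Pi_Q\varepsilon\|_q^q\lesssim\sum_{i=1}^{|Q|}i^{-q\alpha}$.*

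*(b) For $\theta\in\mathcal M(\mathbb L)$ and $x\le y$,*
$$
\mathbb E(\widehat\theta_x-\theta_y)_+^q+\mathbb E(\theta_x-\widehat\theta_y)_+^q\lesssim|[x,y]|^{-q\alpha}.
$$

*Proof.* Reflection maps the upper sets of a box to lower sets of $\mathbb N^d$. Thus, for any fixed box, there is a variable $Z$ distributed as $Z_\alpha$ such that $\varepsilon(U)\le Z|U|^{1-\alpha}$ for all its upper sets $U$.

(a) Let $t$ be the $i$th largest coordinate of $w=\Pi_Q\varepsilon$, and let $U=\{w\ge t\}$. Then $|U|\ge i$, and (P2) gives $t|U|\le w(U)=\varepsilon(U)$. Hence $t\le Zi^{-\alpha}$. Sum the $q$th powers of the positive coordinates, and treat the negative ones symmetrically.

(b) Take $D=[\mathbf 1,y]$ in (P3). If an upper set $U$ contains $x$, then $U\cap D$ is an upper set of $D$ containing $[x,y]$. Since $\theta\le\theta_y$ on $D$, we obtain $\widehat\theta_x\le\theta_y+Z|[x,y]|^{-\alpha}$. The other term is symmetric. ∎

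The next lemma follows the counting method of [Zha02] and [DZ20].

**Lemma 5.4.** *Let $1\le V\le m$, $\theta\in\Theta(V)$ and $\beta>0$. Suppose that, for all $x\le y$,*
$$
\mathbb E(\widetilde\theta_x-\theta_y)_+^q+\mathbb E(\theta_x-\widetilde\theta_y)_+^q\lesssim|[x,y]|^{-q\beta/d}.
$$
*Then $R_q(\widetilde\theta,\theta)\lesssim\rho^{\min\{1,\,q\beta/(1+\beta)\}}$, with an extra factor $\log(e/\rho)$ if $q=1+1/\beta$.*

*Proof.* Let $h(x)$ be the largest $h\in\{1,2,4,\dots\}$ such that $y=x+(h-1)\mathbf 1$ lies in $\mathbb L$ and $\theta_y-\theta_x\le h^{-\beta}$. The value $h=1$ always qualifies. The hypothesis gives
$$
\mathbb E(\widetilde\theta_x-\theta_x)_+^q\lesssim h(x)^{-q\beta}.
$$
If $h(x)=h$, then either $x$ is among the last $2h$ points of its diagonal, or $\theta_{x+(2h-1)\mathbf 1}-\theta_x>(2h)^{-\beta}$. These increments sum to at most $2hV$ along a diagonal. Each diagonal therefore contains at most $2h+(2h)^{1+\beta}V\lesssim Vh^{1+\beta}$ such points.

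Negative errors are handled symmetrically, so
$$
R_q(\widetilde\theta,\theta)\lesssim\sum_{h\in\{1,2,4,\dots\}}h^{-q\beta}\min\{1,\rho h^{1+\beta}\}.
$$
Split the sum at $h=\rho^{-1/(1+\beta)}$ to conclude. ∎

Deng and Zhang [DZ20, Sections 3.1 and 3.3] show that
$$
\mathbb E\Big(\max_{u\le x}\bar\varepsilon_{[u,y]}\Big)_+^q\lesssim|[x,y]|^{-q/2}.
$$
Their estimator thus satisfies Lemma 5.4 with $\beta=d/2$, which gives the upper bound in Proposition 2.2. For the LSE with $d\ge3$ we have $\beta=1$. This difference moves the transition from $q=1+2/d$ to $q=2$.

**Lemma 5.5.** *For every $\delta\in(0,1)$ there are an integer $s\ge2$ and a number $K\ge1$, depending only on $d$ and $\delta$, such that*
$$
H(\ell,Kg(\ell))\le\delta\,G(\ell)\qquad\text{for every multiple $\ell$ of $s$.}
$$

*Proof.* Write $\ell=sa$, $\mu=Kg(\ell)$ and $M=M([\ell]^d,0)$. If an upper set meets $[\ell-a]^d$, it contains the top corner cube of side $a$. Otherwise it lies in the union of the disjoint boxes
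$$
S_i=\{x:\ x_i>\ell-a,\ \ x_j\le\ell-a\text{ for }j<i\},\qquad 1\le i\le d.
$$
Consequently,
$$
M([\ell]^d,\mu)\le(M-\mu a^d)_++\sum_{i=1}^dM(S_i,0). \tag{5.6}
$$

To bound the sum, group the points of $[\ell]^d$ into runs of length $s$ along the first axis. The run sums are independent $N(0,s)$ variables indexed by $[a]\times[\ell]^{d-1}$, and upper sets of this box lift to upper sets of the cube. Hence
$$
G(S_i)\le G([a]\times[\ell]^{d-1})\le s^{-1/2}G(\ell).
$$

For the first term, the Gaussian Poincaré inequality gives ${\rm Var}\,M\le\ell^d$. Also $G(\ell)\ge\mathbb E\,\varepsilon([\ell]^d)_+=(\ell^d/2\pi)^{1/2}$. Thus $\mathbb EM^2\le8G(\ell)^2$. Using $(M-u)_+\le M^2/(4u)$ and $\mu a^d=Ks^{-d}G(\ell)$ in (5.6), we get
$$
H(\ell,\mu)\le\big(2s^d/K+ds^{-1/2}\big)G(\ell).
$$
Choose $s$ large, and then $K$. ∎

### 5.4 Main proof

*Proof of Theorem 2.1.* Lemma 5.1(b) gives $\|\widehat\theta-\theta\|_q\le\|\varepsilon\|_q$, so the risk is always $O(1)$. The supremum is also non-decreasing in $V$. We may therefore assume $1\le V\le m$, so that $\rho=V/m$.

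**(Part I: $q>2$.)** Choose $\beta\in(1/(q-1),1)$ and put $\alpha=\beta/d$. Lemmas 5.3(b) and 5.4 give $R_q\lesssim\rho$. The reverse bound follows from Proposition 2.2.

**(Part II: upper bound for $q\le2$.)** Let $b=\lfloor1/\rho\rfloor\in[1,m]$. Partition $\mathbb L$ by a regular grid into $\lceil m/b\rceil^d$ boxes with sides at most $b$. Lemma 5.3(a) with $\alpha=1/(2d)$, Proposition 4.2 and (5.2) give
$$
\mathbb E\|w_Q\|_2^2\lesssim b^{d-1}\lesssim G(b),\qquad\mathbb E\|w_Q\|_1\le2G(b).
$$
Along each diagonal of the grid of boxes, the ranges $V_Q$ sum to at most $V$. Hence $\sum_QV_Q\lesssim(m/b)^{d-1}V$. By Lemma 5.2(b),
$$
R_2(\widehat\theta,\theta)\lesssim g(b)(1+\rho b)\lesssim\rho L.
$$
Jensen's inequality gives $R_q\le R_2^{q/2}$.

**(Part III: lower bound for $q\le2$.)** Since $R_q\ge R_1^q$, it suffices to treat $q=1$. Take $s$ and $K$ from Lemma 5.5 with $\delta=2^{-d-2}$. Let $\ell\le m$ be a multiple of $s$, and set $\mu=Kg(\ell)$.

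The staircase (5.5) has $N_0=\lfloor m/\ell\rfloor^d\ge(m/2\ell)^d$ full cubes, and at most $2^dN_0$ blocks in all. By (5.4) and (5.2),
$$
\mathbb E\|\widehat\theta-\theta^{\ell,\mu}\|_1\ge2N_0G(\ell)-4\cdot2^dN_0H(\ell,\mu)\ge N_0G(\ell).
$$
Therefore
$$
R_1(\widehat\theta,\theta^{\ell,\mu})\ge2^{-d}g(\ell). \tag{5.7}
$$

Now take $\ell=s\lceil A(L/\rho)^{1/2}\rceil$ with $A\ge1$. By Proposition 4.2,
$$
g(\ell)/\ell\lesssim A^{-2}\log^{3/4}(eA)\,\rho.
$$
For any prescribed $\kappa>0$, we can thus fix $A=A(d,\kappa)$ so that
$$
g(\ell)/\ell\le\kappa\rho,\qquad g(\ell)\ge c(d,\kappa)\,(\rho L)^{1/2}. \tag{5.8}
$$
The second inequality again uses Proposition 4.2, together with $\ell\ge\rho^{-1/2}$.

With $\kappa=1/(2dK)$, the staircase has range at most $V$, and (5.7) proves the claim provided $\ell\le m$. Since $\rho\ge1/m$, this condition holds for all $m\ge m_0(d)$. For $m<m_0$, use $R_1(\widehat\theta,0)=2g(m)\gtrsim1$. ∎

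*Proof of Proposition 2.3.* Only the lower bound for $q=1$ and large $m$ needs proof. Keep the notation of Part III, with $V=1$. Set
$$
\gamma=\frac{2^{-d-4}}{dK},\qquad\tau=\gamma\ell,\qquad\kappa=\frac{\gamma}{2dK},
$$
and define
$$
\psi(u)=\frac1\tau\int_0^\tau\Big\lfloor\frac{u-1+v}{\ell}\Big\rfloor dv,\qquad f(z)=2\mu\sum_{i=1}^d\psi(mz_i).
$$
The function $\psi$ is non-decreasing and $\tau^{-1}$-Lipschitz. By (5.8), the partial derivatives of $f$ are at most $2\mu m/\tau\le1/d$. Hence $\theta'=(f(x/m))_x$ belongs to $\Theta_{\rm Lip}$.

On $[m]$, the function $\psi(u)$ differs from $\lfloor(u-1)/\ell\rfloor$ at no more than $2\gamma m$ points, and by at most one. So $\|\theta'-\theta^{\ell,\mu}\|_1\le4d\gamma\mu n$. By Lemma 5.1(b), changing the signal changes the $\ell_1$ error by at most twice this amount. Thus (5.7) gives
$$
R_1(\widehat\theta,\theta')\ge(2^{-d}-8d\gamma K)\,g(\ell)=2^{-d-1}g(\ell),
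$$
and (5.8) completes the proof. ∎

## 6 Proofs for Section 3

### 6.1 Proof of Theorem 3.1

Let $\theta'\in\Theta_k$, and use its boxes as blocks. Lemma 5.2(a) with $\eta=\theta'$ gives
$$
\|\widehat\theta-\theta\|_q\le2\|\theta-\theta'\|_q+\|w\|_q.
$$
By Lemma 5.3(a) with $\alpha=1/d$,
$$
\mathbb E\|w\|_q^q\lesssim\sum_Q|Q|\,\phi_q(1/|Q|)\le n\,\phi_q(k/n).
$$
The last step uses the concavity of $u\mapsto u\phi_q(1/u)$ and the monotonicity of $\phi_q$ on $(0,1]$. Minkowski's inequality proves the oracle inequality.

For the lower bound, take $\ell=\lceil m/\lfloor k^{1/d}\rfloor\rceil$. Then $\ell\le m$, $\ell^d\asymp n/k$ and $\theta^{\ell,\mu}\in\Theta_k$. Letting $\mu\to\infty$ in (5.3) gives
$$
\sup_{\Theta_k}R_q\ge n^{-1}\mathbb E\|w\|_q^q\ge(2\ell)^{-d}\,\mathbb E\|\Pi_{[\ell]^d}\varepsilon\|_q^q.
$$
For $q=1$, the last expectation equals $2G(\ell)\asymp\ell^{d-1}$, as required.

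For $q>1$, choose $c\in(0,1)$ with $G(a)\ge2ca^{d-1}$ for all $a$. For $0<t\le c$, restrict to upper sets of the top corner cube of side $a=\min\{\ell,\lfloor c/t\rfloor\}$. This gives
$$
H(\ell,t)\ge G(a)-ta^d\ge ca^{d-1}.
$$
By (5.1) and (5.2),
$$
\mathbb E\|\Pi_{[\ell]^d}\varepsilon\|_q^q\gtrsim\int_0^ct^{q-2}\min\{\ell,1/t\}^{d-1}\,dt\asymp\ell^d\phi_q(\ell^{-d}).\qquad∎
$$

### 6.2 Proof of Theorem 3.2

We apply Section 5.2 conditionally on the design. Write $\Delta_i=\widehat f(X_i)-f(X_i)$. Reflecting a rectangle preserves the law of the design within it, so (5.2) remains valid after averaging over the design. Lemma 4.3, (4.1) and Jensen's inequality give, for a rectangle $S$ of volume $p$,
$$
\mathbb EM(P_S,t)\lesssim(np)^{1-1/d}\int_0^\infty\mathbb P(|\varepsilon_1|>u\vee t)^{1-1/d}\,du. \tag{6.1}
$$

**(Upper bound.)** Use a single block. The integral in (6.1) is bounded and decays faster than any power of $t$. By (5.1) and (5.2), $\mathbb E\|w\|_q^q\lesssim n^{1-1/d}$ for every $q\ge1$. Lemma 5.2(b) then gives $\mathbb E\|\Delta\|_2^2\lesssim n^{1-1/d}$, which settles $q\le2$.

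For $q>2$, order preservation and $0\le f\le1$ imply $|\Delta_i|\le1+|w_i|$. Hence
$$
|\Delta_i|^q\le2^{q-2}\Delta_i^2+2^q|w_i|^q,
$$
and the bound follows.

**(Lower bound for $q>2$.)** Divide the unit cube into $\ell^d$ equal cells, where $\ell=\lceil n^{1/d}\rceil$. Some layer of cells with a fixed index sum has at least $\ell^{d-1}/d$ members. Let $f=0$ below this layer and $f=1$ above it. On each cell of the layer, let $f$ be an independent fair bit. Every such $f$ belongs to $\mathcal F$.

Each cell contains exactly one design point with probability bounded away from zero. On that event the data contain a single noisy observation of the cell's bit, so every estimator has conditional expected loss $\gtrsim1$ at that point. The risk is therefore $\gtrsim\ell^{d-1}/n\gtrsim n^{-1/d}$.

**(Lower bound for $q\le2$.)** It suffices to take $q=1$. We may assume that $n$ is large, since for bounded $n$ the signal $f=0$ gives $\|\Delta\|_1\ge|\sum_i\varepsilon_i|$. For a constant $K$ to be chosen, set
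$$
J=\big\lfloor(n^{1/d}/(2dK))^{1/2}\big\rfloor,\qquad N=n/J^d,\qquad\mu=KN^{-1/d}.
$$
The blocks are the $J^d$ cubes of side $1/J$. Define
$$
f(z)=2\mu\sum_{i=1}^d\min\{\lfloor Jz_i\rfloor,J-1\}.
$$
Then $0\le f\le2dKJ^2n^{-1/d}\le1$. Fix one cube $Q$, and put $M=M(P_Q,0)$ and $M_\mu=M(P_Q,\mu)$. By (5.4),
$$
\mathbb E\|\Delta\|_1\ge J^d\,(2\,\mathbb EM-4\,\mathbb EM_\mu). \tag{6.2}
$$

We first estimate $M$. Divide $Q$ into $\lceil N^{1/d}\rceil^d$ equal cells and take a largest layer. Form the upper set consisting of all cells above the layer, together with the cells in it that have a positive noise sum. Each cell is nonempty with probability bounded away from zero, so $\mathbb EM\gtrsim N^{1-1/d}$.

Replacing one pair $(X_i,\varepsilon_i)$ changes $M$ by at most $|\varepsilon_i|\mathbf 1_{\{X_i\in Q\}}+|\varepsilon_i'|\mathbf 1_{\{X_i'\in Q\}}$. The Efron–Stein inequality gives ${\rm Var}\,M\le2N$. Together with (6.1), this yields $\mathbb EM^2\lesssim N^{2-2/d}$.

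Next, let $N'$ count the design points in the top corner cube of $Q$ with side $1/(sJ)$. As in (5.6),
$$
M_\mu\le(M-\mu N')_++\sum_{i=1}^dM(P_{S_i},0),
$$
where each rectangle $S_i$ occupies at most a fraction $1/s$ of $Q$. Moreover,
$$
(M-\mu N')_+\le\frac{s^dM^2}{2\mu N}+M\,\mathbf 1_{\{N'<Ns^{-d}/2\}}.
$$
The event in the indicator has probability at most $4s^d/N$, by Chebyshev's inequality. Using (6.1) and the Cauchy–Schwarz inequality, we obtain
$$
\mathbb EM_\mu\le C(d)\Big(s^{-(1-1/d)}+\frac{s^d}{K}+\sqrt{s^d/N}\Big)N^{1-1/d}.
$$
Choose $s$, then $K$, and then $n$ large enough that $\mathbb EM_\mu\le\mathbb EM/4$. Since $N\asymp\sqrt n$, (6.2) gives
$$
n^{-1}\mathbb E\|\Delta\|_1\gtrsim N^{-1/d}\asymp n^{-1/(2d)}.\qquad∎
$$

## Appendix A. Proof of Theorem 4.1

Step 1 is an anisotropic form of the multiscale approximation of monotone sets and functions [Dud99, GW07]. Dyadic boxes anchored at a corner, as in Step 2, were used for monotone matrices in [CGS18].

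**Step 1: one box.** Let $B=\prod_i[a_i]$, where $a_1\ge\dots\ge a_d$ are powers of two. Put $a_3=1$ if $d=2$. We claim that
$$
G(B)\lesssim\frac{|B|}{\sqrt{a_1a_2}}\Big(1+\log_2\frac{a_2}{a_3}\Big). \tag{A.1}
$$
By reflection, we may maximize over lower sets $D$. For each dyadic $r\le a_1$, cut side $i$ into $r_i=\min\{r,a_i\}$ equal intervals. Let $D_r$ be the union of the resulting cells that are contained in $D$.

The set $D_r$ is a lower set of the grid of cells. Counting its two-dimensional sections shows that the number $N_r$ of possibilities satisfies
$$
\log N_r\le r_3\cdots r_d\log\binom{r+r_2}{r_2}\le r_2\cdots r_d\log(2er/r_2).
$$

For $r<a_1$, let $v\in\{0,1\}^d$ indicate the coordinates with $a_i>r$. If cells $c$ and $c+jv$, with $j\ge1$, both meet $D$, then $c\subset D$. So each line of cells in direction $v$ has at most one cell that meets both $D$ and its complement. The number of lines is at most $d/r$ times the number of cells. Therefore
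$$
|D\setminus D_r|\le d|B|/r.
$$

We have $D_1\in\{\emptyset,B\}$ and $D_{a_1}=D$. The increment $D_r\setminus D_{r/2}$ is determined by $D_r$ and has at most $2d|B|/r$ points. The bound on the expected maximum of $N_r$ Gaussian variables gives
$$
G(B)\lesssim|B|^{1/2}\sum_{r\text{ dyadic}}\big(r^{-1}r_2\cdots r_d\log(2er/r_2)\big)^{1/2}.
$$
Put $b=|B|/(a_1a_2)$. Up to constants, the summand is at most

- $(br/a_3)^{1/2}$ for $r\le a_3$;
- $b^{1/2}$ for $a_3<r\le a_2$;
- $\big(b\,(a_2/r)\log(2er/a_2)\big)^{1/2}$ for $r>a_2$.

Summing proves (A.1).

**Step 2: lower sets of bounded size.** Partition $\mathbb N^d$ into the boxes
$$
B_j=\prod_{i=1}^d\{2^{j_i},\dots,2^{j_i+1}-1\},\qquad j\in\mathbb Z_{\ge0}^d,
$$
and write $|j|=\sum_ij_i$. A lower set that meets $B_j$ contains its bottom corner, and so has at least $2^{|j|}$ points. Hence $M_k=\max\{\varepsilon(D):D\text{ lower},\ |D|<2^{k+1}\}$ satisfies
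$$
\mathbb EM_k\le\sum_{|j|\le k}G(B_j).
$$
For $d=2$, (A.1) bounds this sum by $C(k+1)^22^{k/2}$.

For $d\ge3$, arrange $j_1\ge\dots\ge j_d$ and put $s=j_1-j_d$. Since $|j|\le j_1+(d-2)j_2+j_d$,
$$
\frac{j_1+j_2}{2}-\frac{|j|}{d}\ge\Big(\frac12-\frac1d\Big)(j_1-j_2)+\frac{j_2-j_d}{d}\ge\frac{s}{2d}.
$$
By (A.1),
$$
G(B_j)\lesssim2^{|j|(1-1/d)}\,(1+s)\,2^{-s/(2d)}.
$$
At most $(2s+1)^d$ indices have given values of $|j|$ and $s$. The sum over $s$ converges, and so $\mathbb EM_k\lesssim2^{k(1-1/d)}$. In every dimension we have shown that $\mathbb EM_k\lesssim2^{k(1-\alpha)}$.

**Step 3: all sizes.** The variable $M_k$ is a $2^{(k+1)/2}$-Lipschitz function of the noise. Gaussian concentration gives $\|M_k-\mathbb EM_k\|_{L^p}\le C_p2^{k/2}$. Also
$$
Z_\alpha\le\sup_{k\ge0}2^{-k(1-\alpha)}M_k\le C+\sum_{k\ge0}2^{-k(1-\alpha)}|M_k-\mathbb EM_k|.
$$
The series converges in every $L^p$ because $\alpha<1/2$. ∎

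## Appendix B. Proof of Proposition 4.2

We use the antichain construction of [HWCS19]. Some layer $\{x\in[\ell]^d:\sum_ix_i=j\}$ has at least $\ell^{d-1}/d$ points. Take all points above it, together with its points that have $\varepsilon_x>0$. This upper set shows that $G(\ell)\gtrsim\ell^{d-1}$ for every $d\ge2$. For $d\ge3$, Theorem 4.1 with $\alpha=1/d$ gives the reverse bound.

Now let $d=2$. Place $N$ independent uniform points in the unit square, and divide the square into $\ell^2$ equal cells with counts $N_c$. If the points carry standard normal weights, the cell sums can be written as $\sqrt{N_c}\,\zeta_c$. Here the $\zeta_c$ are independent standard normal variables, independent of the counts. Put
$$
W=\mathbb E\max_{U\text{ upper in }[\ell]^2}\ \sum_{c\in U}\sqrt{N_c}\,\zeta_c.
$$

**(Upper bound.)** Take $N=\ell^2$. Jensen's inequality gives
$$
W\ge(\mathbb E\sqrt{N_c})\,G(\ell)\ge(1-e^{-1})\,G(\ell).
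$$
Lemma 4.3 with $t=0$, together with (4.1), gives $W\lesssim\ell\log^{3/4}(e\ell)$.

**(Lower bound.)** Take $N=\ell^2T$ with $T=\lceil\log(e\ell)\rceil$. Then $N^*=\max_cN_c$ satisfies
$$
\mathbb EN^*\le\log(\ell^2\,\mathbb Ee^{N_c})\le4T.
$$
An upper set of the square consists of an upper set of whole cells and parts of at most $2\ell$ further cells, at most one on each diagonal. Replacing random signs by Gaussian weights costs a factor of at most $\sqrt{\pi/2}$. Hence
$$
\Xi(N)\le\sqrt{\pi/2}\;W+8\ell T.
$$
The contraction principle gives $W\le(\mathbb E\sqrt{N^*})\,G(\ell)\le2\sqrt T\,G(\ell)$. Combining these inequalities with (4.1), we obtain
$$
G(\ell)\ge c\,\ell\log^{3/4}(e\ell)-C\ell\log^{1/2}(e\ell).
$$
This proves the claim for large $\ell$. The antichain bound covers the remaining values. ∎
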